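\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Symmetric Planar Drawings from One Planarity Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a simpler proof of Eppstein's theorem that the duals of weak pseudoline
arrangements can be recognized, and drawn with centrally symmetric convex faces, in
linear time. One observation about three pseudolines supplies both the drawing, which
has integer coordinates, and the planar embedding, which is found by two breadth-first
searches and one planarity test.
\end{abstract}

\section{Introduction}

A \emph{symmetric planar drawing} of a graph is a straight-line drawing without
crossings whose internal faces are strictly convex, centrally symmetric polygons.
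Eppstein~\cite{Epp04} introduced these drawings as a way to display media. He showed
that the connected graphs having them are the duals of weak pseudoline arrangements,
and that such graphs can be recognized and drawn in linear time
\cite[Theorem~3]{Epp04}. In this paper we reprove that theorem.

Formally, a \emph{weak arrangement} is a finite set of pseudolines in which every two
are either disjoint or meet in a single point, where they cross. Any number of them
may pass through one point. As in~\cite{Epp04}, we restrict the arrangement to a closed
disk that has all crossings in its interior. Each pseudoline is then a simple curve
with its two \emph{ends} on the bounding circle, and it divides the disk into two
\emph{sides}. The crossing points are the \emph{nodes}, the pieces into which they cut
the pseudolines are the \emph{arcs}, and the regions into which the pseudolines cut the
disk are the \emph{cells}. The \emph{dual} graph has the cells as vertices, and has one
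edge across each arc.

The original proof finds the planar embedding by splitting the graph into biconnected
components and running a case analysis on the SPQR tree of each. It then shows that
the drawing is planar by summing angles around faces and vertices, and by a separate
argument with rays for the external face. We know of no simpler proof of the whole
theorem. For arrangements in which all pairs cross, the drawing step alone can be
obtained by sweeping~\cite{FelWei01} or, as in~\cite{BalBrySpi17}, from the
Bohne--Dress theorem~\cite{RicZie94}.

We use none of these tools. We place each cell at a sum of integer vectors, and show
that for any two cells some linear function increases along every shortest path from
one to the other. This rules out crossings and makes the faces convex. It also shows
that local maxima of graph distance lie on the external face, and joining a suitable
set of them to a new vertex forces the correct embedding. Cut vertices, bridges, and
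multiple crossing points need no special treatment.

Apart from elementary plane topology and Euler's formula, the only result we assume is
that one can decide in linear time whether a graph is planar, and if so find the cyclic
order of the edges at each vertex in a planar embedding~\cite{HopTar74,MehMut96}.
The original algorithm needs this as well.

\section{Separating two cells}

Fix a weak arrangement of $L$ pseudolines, and let its dual $G$ have $n$ vertices and
$m$ edges. Adjacent cells are separated by exactly one pseudoline. Two arcs of one
pseudoline lie on opposite sides of some other pseudoline, so no cell borders both.
Hence $G$ has no multiple edges.

The $k$ pseudolines through a node $q$ meet nowhere else, so they cut the disk into
$2k$ \emph{sectors}. Each sector contains one cell that touches $q$. These cells form a
cycle $Z_q$ of $G$ whose opposite edges cross the same pseudoline. The cycle has no
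chord, because at least two pseudolines separate any two of its nonconsecutive cells.
Different nodes give different cycles. Drawn on top of the arrangement, $G$ is a
connected plane graph with one internal face around each node, so there are $m-n+1$
nodes. By Euler's formula, therefore:
\begin{quote}
$(*)$ If each $Z_q$ bounds an internal face in some planar embedding of $G$, then that
embedding has no other internal faces.
\end{quote}

The first lemma is the familiar fact that $G$ is a partial cube.

\begin{lemma}\label{lem:distance}
A shortest path in $G$ crosses each pseudoline at most once. Thus the distance between
two cells is the number of pseudolines separating them, and distinct cells are
separated by at least one.
\end{lemma}

\begin{proof}
Suppose that a path crosses $\ell$ at an arc $\alpha$ and next crosses it at an arc
$\beta$. Let $C$ be the cell before the first crossing, and $D$ the cell after the
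second. Each of the $t$ pseudolines that cross $\ell$ between $\alpha$ and $\beta$
separates $C$ from $D$, so the path takes at least $t+2$ steps from $C$ to $D$.
Walking alongside $\ell$ takes only $t$.
\end{proof}

Choose a base point on the circle that is not an end, and order the circle
counterclockwise from it. Number the pseudolines $\ell_1,\dots,\ell_L$ so that their
ends $a_i<b_i$ satisfy $a_1<a_2<\dots<a_L$. Let $H_i$ be the side of $\ell_i$ that
meets the circle in the interval $(a_i,b_i)$. For a cell $C$, define
\[
S(C)=\{i\mid C\subseteq H_i\},\qquad
p(C)=\sum_{i\in S(C)}u_i,\qquad\text{where } u_i=(i,1).
\]
For a linear function $f$ on $\mathbb{R}^2$, we abbreviate $f(p(C))$ to $f(C)$. We say
that $f$ \emph{leads from $C$ to $D$} if
\[
f(u_i)>0\ \text{ for } i\in S(D)\setminus S(C),\qquad
f(u_i)<0\ \text{ for } i\in S(C)\setminus S(D).
\]
In words, $f$ increases along every edge that crosses a pseudoline separating $C$ from
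$D$, when the edge is directed toward the side of $D$.

The next lemma says that the sets $S(C)$ are \emph{strongly separated} in the sense of
Leclerc and Zelevinsky~\cite{LecZel98}. This is known from their work when all pairs
of pseudolines cross, at distinct points. We prove it directly for all weak
arrangements.

\begin{lemma}\label{lem:lead}
For any two cells $C$ and $D$, some linear function leads from $C$ to $D$.
\end{lemma}

\begin{proof}
If some number $t$ has $S(C)\setminus S(D)$ strictly on one side of it and
$S(D)\setminus S(C)$ strictly on the other, take $f(x,y)=\pm(x-ty)$. Otherwise, after
exchanging $C$ and $D$ if necessary, there are $i<j<k$ such that $C$ lies in $H_i$ and
$H_k$ but not in $H_j$, while $D$ lies in $H_j$ but in neither $H_i$ nor $H_k$.

Two pseudolines whose ends do not alternate cross an even number of times, hence not
at all. Their sides $H$ are then nested or disjoint, according as their intervals are.
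Now $D$ shows that $H_j\not\subseteq H_i$, and $C$ shows that $H_k\not\subseteq H_j$
and $H_i\cap H_k\neq\emptyset$. These three facts give $b_i<b_j$, $b_j<b_k$, and
$a_k<b_i$, so
\[
a_i<a_j<a_k<b_i<b_j<b_k .
\]
Keep only these three pseudolines. The cells met along the circle have the sets
$\emptyset$, $\{i\}$, $\{i,j\}$, $\{i,j,k\}$, $\{j,k\}$, and $\{k\}$. The cells
containing $C$ and $D$ have the sets $\{i,k\}$ and $\{j\}$, so neither reaches the
circle. But three pseudolines enclose at most one cell, a triangle. This is a
contradiction.
\end{proof}

\section{Drawing the dual graph}

Placing cells at sums of vectors, one for each pseudoline, is the dualization method
of de Bruijn~\cite{Bru86}, and is also the method of~\cite{BalBrySpi17,Epp04}. The
connection between separated sets and nonoverlapping tiles is known in the theory of
zonotopal tilings~\cite{GalPos17,LecZel98}. Here it takes the following form.

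\begin{lemma}\label{lem:draw}
Placing each cell $C$ at $p(C)$ gives a symmetric planar drawing of $G$, whose internal
faces are bounded by the cycles $Z_q$.
\end{lemma}

\begin{proof}
Represent each cell $C$ by the indicator vector of $S(C)$, and each edge by a line
segment. By Lemma~\ref{lem:distance}, this embeds $G$ in the edges of the cube
$[0,1]^L$. Our drawing is its image under the linear map $\pi(x)=\sum_i x_iu_i$.

Let $x\neq y$ be points of this copy of $G$. In each coordinate with $x_i<y_i$, round
$x_i$ down and $y_i$ up. In every other coordinate, round $x_i$ up and $y_i$ down.
Rounding moves a point of an edge to one of its endpoints, so we obtain two cells $C$
and $D$. If $x_i<y_i$ then $i\in S(D)\setminus S(C)$, and if $x_i>y_i$ then
$i\in S(C)\setminus S(D)$. A function $f$ leading from $C$ to $D$ therefore satisfies
\[
f(\pi(y))-f(\pi(x))=\sum_i (y_i-x_i)f(u_i)>0 .
\]
So $\pi$ is one-to-one on $G$, and the drawing is planar.

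Next, fix a node $q$ and let $D$ be any cell. Let $D'$ be the cell of $Z_q$ in the
sector of $D$, let $C$ be the opposite cell of $Z_q$, and let $f$ lead from $C$ to $D$.
Every pseudoline through $q$ separates $C$ from $D$, so $f$ increases along both halves
of $Z_q$ from $C$ to $D'$. Thus $D'$ is the unique maximum of $f$ on $Z_q$. The
pseudolines separating $D'$ from $D$ miss $q$, so they have $C$ on the side of $D'$.
Hence $f$ also increases along a shortest path from $D'$ to $D$.

Taking $D$ in $Z_q$ shows that every vertex of $Z_q$ is a corner of the convex hull of
$Z_q$. As the cycle does not cross itself, it is a strictly convex polygon. It is
centrally symmetric because opposite edges are translates of the same vector $u_i$.
Taking $D$ not in $Z_q$ gives $f(D)>f(D')$, so every other vertex lies outside this
polygon. Since $Z_q$ has no chord and is not crossed, it bounds an internal face. By
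$(*)$ there are no others.
\end{proof}

\section{Finding the embedding}

Call a vertex $v$ of a connected graph $G$ a \emph{peak} for a vertex $w$ if no
neighbor of $v$ is farther from $w$ than $v$ is. Choose any vertex, and let $r$ be a
vertex farthest from it. Let $T$ consist of $r$ and all peaks for $r$. Form $G^+$ from
$G$ by adding a vertex $z$ adjacent to every vertex of $T$.

Adding a vertex at infinity is a standard device. Bose, Everett, and
Wismath~\cite{BosEveWis03} and Eppstein~\cite{Epp13} use it for the graph of nodes and
arcs of a simple arrangement, where the degrees tell which vertices to attach.
Platt~\cite{Pla76} similarly tests planarity of a lattice by joining its bottom to its
top. Farthest vertices and breadth-first search have been used for the special case of
squaregraphs~\cite{BanCheEpp10,CheDraVax02}. The last step of the proof below is
Tutte's observation that a chordless nonseparating cycle must bound a
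face~\cite{Tut63}. What appears to be new is that the set $T$ suffices for all duals of
weak arrangements.

\begin{lemma}\label{lem:embed}
If $G$ is the dual of a weak arrangement, then $G^+$ is planar. In every planar
embedding of $G^+$ that has $z$ in the external face of $G$, the internal faces of $G$
are exactly the regions bounded by the cycles $Z_q$.
\end{lemma}

\begin{proof}
Let $v$ be a peak for some vertex $w$. By Lemma~\ref{lem:distance}, every edge at $v$
crosses a pseudoline that separates $w$ from $v$. So a function leading from $w$ to $v$
is larger at $v$ than at all its neighbors. In the drawing of Lemma~\ref{lem:draw}, the
edges at $v$ thus point into an open halfplane, and $v$ cannot be surrounded by convex
faces. Hence $v$ is on the external face. Every vertex of $T$, including $r$, is a peak
for some vertex, so $G^+$ is planar.

We claim that $G^+-Z_q$ is connected for every node $q$. Let $v$ be a cell not in
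$Z_q$. Some pseudoline $\ell$ separates $v$ from the cell of $Z_q$ in the same sector.
This pseudoline misses $q$, so it separates $v$ from all of $Z_q$. If $r$ is on the
same side of $\ell$ as $v$, a shortest path from $v$ to $r$ stays on that side. If not,
walk from $v$, increasing the distance from $r$ at each step, until reaching a peak for
$r$. Each step crosses a pseudoline away from the side of $r$, so no step crosses
$\ell$. In either case $v$ reaches $T$, and hence $z$, without meeting $Z_q$.

Now take any embedding as in the statement. The vertex $z$ is outside the closed curve
$Z_q$, so by the claim all of $G^+-Z_q$ is outside it. As $Z_q$ has no chord, it bounds
an internal face of $G$. By $(*)$ there are no others.
\end{proof}

\section{Recognition in linear time}

It remains to recover an arrangement from an embedding. The construction, and the idea
of comparing the directions of crossings, are from~\cite{Epp04}; our test is a
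combinatorial version of the geometric test used there.

Let $G$ be a connected plane graph, drawn inside a disk, whose internal faces are
bounded by even cycles. Put a node in each internal face, and join the midpoints of
each pair of opposite edges by a curve through that node. From every side of an edge
that borders the external face, continue to the circle, without further crossings. We
call the resulting curves the \emph{traced curves}. They cut each face into one piece
per corner, and the pieces at a vertex make up one cell. Each arc crosses exactly one
edge. So if the traced curves form a weak arrangement, its dual is $G$.

Number the ends counterclockwise around the circle. If no traced curve is closed,
label each branch leaving a node with the end that is reached by following it.

\begin{lemma}\label{lem:test}
The traced curves form a weak arrangement if and only if none is closed and, at each
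node, the labels increase strictly when read counterclockwise from the smallest.
\end{lemma}

\begin{proof}
In a weak arrangement the branches from a node never meet again, so they reach the
circle in the same cyclic order in which they leave the node.

Conversely, suppose that the condition holds. A curve passing twice through a node
would repeat a label, so all curves are simple. Orient two curves $\ell$ and $\ell'$.
Whether $\ell'$ crosses $\ell$ from left to right at a node is determined by the cyclic
order of their four branches. This is the cyclic order of their four ends, so all their
crossings have the same direction. But $\ell$ separates the disk, so successive
crossings along $\ell'$ have opposite directions. Hence there is at most one.
\end{proof}

\begin{theorem}\label{thm:main}
There is a linear-time algorithm that decides whether a given graph $G$ is the dual of
a weak pseudoline arrangement and, if it is, produces a symmetric planar drawing of
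$G$. The vertices are placed at integer points of $[0,L(L+1)/2]\times[0,L]$, where
$L<n$ is the number of pseudolines and $n$ is the number of vertices.
\end{theorem}

\begin{proof}
The algorithm has four steps.
\begin{enumerate}
\item Reject $G$ if it is disconnected. Find $r$ and $T$ by two breadth-first searches.
\item Find a planar embedding of $G^+$, rejecting if there is none. Delete $z$, and make
the face that contained it external.
\item Reject unless all internal faces are bounded by even cycles and the traced curves
pass the test of Lemma~\ref{lem:test}.
\item Choose a base point and number the curves by their first ends. Place the cell
containing the base point at $(0,0)$, and run a breadth-first search from it. When a
vertex is first reached, by an edge crossing $\ell_i$, place it at the position of its
parent plus $(i,1)$.
\end{enumerate}

If $G$ is not rejected, it is the dual of the traced arrangement by
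Lemma~\ref{lem:test}. By Lemma~\ref{lem:distance}, step~4 places each cell $C$ at
$p(C)$. By Lemma~\ref{lem:draw}, the result is a symmetric planar drawing. The bounds
on the coordinates follow from the definition of $p$, and $L<n$ because each pseudoline
crosses an edge of the search tree.

Conversely, suppose that $G$ is the dual of a weak arrangement $\mathcal{A}$. By
Lemma~\ref{lem:embed}, step~2 succeeds and the internal faces are bounded by the cycles
$Z_q$ of $\mathcal{A}$. Opposite edges of $Z_q$ cross consecutive arcs of one
pseudoline. So the traced curves run through the same sequences of edges and nodes as
the pseudolines of $\mathcal{A}$, although their ends may be ordered differently around
the circle. In particular, none is closed or repeats a node, and no two share more than
one node. They form a weak arrangement, and step~3 does not reject.

Steps 1, 2, and 4 take linear time. For step~3, we walk once around each face to check
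its boundary and pair its opposite edges, and once around the external face to number
the ends. We then follow each curve from both of its ends to assign the labels. A
branch that remains unlabeled belongs to a closed curve. Finally we scan the labels at
each node. Each edge is handled a constant number of times, and all numbers used are
integers of $O(\log n)$ bits.
\end{proof}

A connected graph rejected by the algorithm has no symmetric planar drawing at all.
The theorem does not depend on this fact, but for completeness we recall the argument
of~\cite{Epp04}. In such a drawing, the edges crossed by one traced curve are parallel,
and the curve advances through its faces in a fixed direction normal to them. So it is
neither closed nor self-crossing. The cyclic order of the edges of a convex face is
that of their outward normals. Hence all crossings of two given curves have the same
direction, and there is at most one.

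\section{Conclusions and open problems}

We have derived both the embedding and the drawing from Lemma~\ref{lem:lead}. Its proof
needs only that $u_1,\dots,u_L$ lie in an open halfplane, in strict angular order, so
that a line through the origin can split the sequence at any position. Their lengths
are arbitrary. In particular, unit vectors give drawings in which all edges have the
same length, as in~\cite{Epp04}. We close with two questions.

\begin{itemize}
\item Squaregraphs can be recognized in linear time by an algorithm based on
breadth-first search~\cite{BanCheEpp10}. Can the general planarity test in step~2 be
replaced by an equally simple search?

\item Our integer drawings have area $O(L^3)$. Eppstein and Wortman~\cite{EppWor11}
choose the edge directions of a symmetric planar drawing to optimize its angular
resolution. Can integer edge vectors be chosen efficiently to minimize its area?
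\end{itemize}

\raggedright
\begin{thebibliography}{99}

\bibitem{BalBrySpi17}
M.~Balvo\v{c}i\={u}t\.{e}, D.~Bryant, and A.~Spillner.
When can splits be drawn in the plane?
\emph{SIAM J. Discrete Math.} 31, 2017. arXiv:1509.06104.

\bibitem{BanCheEpp10}
H.-J. Bandelt, V.~Chepoi, and D.~Eppstein.
Combinatorics and geometry of finite and infinite squaregraphs.
\emph{SIAM J. Discrete Math.} 24:1399--1440, 2010. arXiv:0905.4537.

\bibitem{BosEveWis03}
P.~Bose, H.~Everett, and S.~Wismath.
Properties of arrangement graphs.
\emph{Int. J. Comput. Geom. Appl.} 13:447--462, 2003.

\bibitem{Bru86}
N.~G. de~Bruijn.
Dualization of multigrids.
\emph{J. Physique Colloques} 47(C3):9--18, 1986.

\bibitem{CheDraVax02}
V.~Chepoi, F.~Dragan, and Y.~Vax\`es.
Center and diameter problems in plane triangulations and quadrangulations.
\emph{Proc. 13th ACM--SIAM Symp. Discrete Algorithms}, pp.~346--355, 2002.

\bibitem{Epp04}
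D.~Eppstein.
Algorithms for drawing media.
\emph{Proc. 12th Int. Symp. Graph Drawing}, 2004. arXiv:cs/0406020.
Theorem numbers refer to the arXiv version.

\bibitem{Epp13}
D.~Eppstein.
Drawing arrangement graphs in small grids, or how to play Planarity.
arXiv:1308.0066, 2013.

\bibitem{EppWor11}
D.~Eppstein and K.~A. Wortman.
Optimal angular resolution for face-symmetric drawings.
\emph{J. Graph Algorithms Appl.} 15(4):551--564, 2011.

\bibitem{FelWei01}
S.~Felsner and H.~Weil.
Sweeps, arrangements and signotopes.
\emph{Discrete Appl. Math.} 109:67--94, 2001.

\bibitem{GalPos17}
P.~Galashin and A.~Postnikov.
Purity and separation for oriented matroids.
arXiv:1708.01329, 2017.

\bibitem{HopTar74}
J.~Hopcroft and R.~Tarjan.
Efficient planarity testing.
\emph{J. ACM} 21:549--568, 1974.

\bibitem{LecZel98}
B.~Leclerc and A.~Zelevinsky.
Quasicommuting families of quantum Pl\"ucker coordinates.
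\emph{Amer. Math. Soc. Transl. Ser.~2} 181:85--108, 1998.

\bibitem{MehMut96}
K.~Mehlhorn and P.~Mutzel.
On the embedding phase of the Hopcroft and Tarjan planarity testing algorithm.
\emph{Algorithmica} 16:233--242, 1996.

\bibitem{Pla76}
C.~R. Platt.
Planar lattices and planar graphs.
\emph{J. Combin. Theory Ser.~B} 21:30--39, 1976.

\bibitem{RicZie94}
J.~Richter-Gebert and G.~M. Ziegler.
Zonotopal tilings and the Bohne--Dress theorem.
\emph{Contemp. Math.} 178:211--232, 1994.

\bibitem{Tut63}
W.~T. Tutte.
How to draw a graph.
\emph{Proc. London Math. Soc. (3)} 13:743--767, 1963.

\end{thebibliography}

\end{document}
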